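\documentclass[11pt,oneside,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\eps{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\fr}{fr}

\begin{document}
\title{\bf\large RANDOM JIGSAW PUZZLES OF ARBITRARY SHAPE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random jigsaw puzzle on a graph is made by giving each edge one of $q$ colors at random and cutting every edge in half. Earlier work asked how large $q$ must be for the pieces to be reassembled when the graph is a square grid. We treat every graph with $N$ vertices and bounded degree. Up to $o(N)$ exceptions, the threshold for recovering an edge $e$ is $q=N^{1/\str(e)+o(1)}$, where $\str(e)$ is the largest fractional number of spanning trees that can be packed in a subgraph containing $e$. For $\Delta$-regular graphs with no small nontrivial cuts and no near-symmetries, we show that unique assembly has a sharp threshold at $(N/\ee)^{2/\Delta}$. This covers all $K_\Delta$-free Cayley graphs of diameter $o(N)$. It also gives the threshold $n/\ee^{1/d}$ for the box $[n]^d$ in every dimension $d\ge2$, answering a question of Balister, Bollob\'as and Narayanan.
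\end{abstract}

\section{Introduction}

Mossel and Ross \cite{MR} asked when a randomly labeled graph can be put together from its local pieces. One of their examples was a jigsaw puzzle: the edges of the $n\times n$ grid get random colors from $[q]=\{1,\dots,q\}$, and a piece is a vertex with its four colored half edges. They showed that the solution is unique for $q\gg n^2$ and is not for $q\ll n^{2/3}$. Bordenave, Feige and Mossel \cite{BFM} and Nenadov, Pfister and Steger \cite{NPS} lowered the upper bound to $n^{1+\eps}$, the former with a polynomial time algorithm. Balister, Bollob\'as and Narayanan \cite{BBN} and Martinsson \cite{Mar} proved that the threshold has order $n$. They conjectured that it is $n/\sqrt\ee$, or $2n/\sqrt\ee$ if pieces may be rotated; see \cite{GGJ} for a recent account. In \cite{BBN} it is further asked whether the threshold in dimension $d\ge3$ is $n/\ee^{1/d}$.

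These upper bounds inspect one small window of the grid at a time and rely on planar isoperimetry. They leave open the question behind the example: \emph{which property of a graph decides how many colors its puzzle needs?} We show that the answer is the packing of spanning trees.

Here is the model. Fix $\Delta\ge3$ and a group $\Gamma$ of permutations of $[\Delta]$, the \emph{rotations}, in which only the identity has a fixed point. The main cases are the trivial group and the cyclic group. A \emph{shape} is a simple graph $G=(V,E)$ on $N$ vertices in which each vertex $v$ has \emph{sides} $(v,1),\dots,(v,\Delta)$. An edge is a pair of sides, one at each endpoint, and distinct edges share no side. Sides in no edge are \emph{free}. Every graph of maximum degree at most $\Delta$ can be made into a shape. A \emph{puzzle} is a map $\sigma:V\times[\Delta]\to[q]$ that is constant on each edge, and a \emph{random puzzle} is a uniform one. The \emph{piece} $v$ is the list of colors at $v$. The solver knows $G$ and gets the pieces in random order, randomly rotated.

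An \emph{assembly} is a permutation of the sides of the form $\phi(v,i)=(\pi(v),g_v(i))$, where $\pi$ permutes $V$ and $g_v\in\Gamma$. It puts the piece $\pi(v)$ at position $v$, and we call $(\pi(v),g_v)$ the \emph{placement} at $v$. It is \emph{feasible} if $\sigma\circ\phi$ is a puzzle. An edge $e$ is \emph{intact} if $\phi(e)\in E$, and \emph{broken} otherwise. The edges in $E\cap\phi(E)$ are \emph{restored}. A \emph{symmetry} is an assembly with no broken edge. Following \cite{BFM}, $\sigma$ has \emph{unique edge assembly} if for each feasible $\phi$ there is a symmetry $\psi$ with $\sigma\circ\phi=\sigma\circ\psi$.

The \emph{strength} of a connected graph is the minimum, over partitions of its vertices into $r\ge2$ parts, of the number of edges between parts divided by $r-1$. By the theorem of Tutte and Nash-Williams it is the fractional packing number of spanning trees. Let $\str(e)$ be the largest strength of a subgraph of $G$ containing $e$ (see \cite{Cun}). Our first theorem makes no assumption on the shapes.

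\begin{theorem}\label{thm:all}
Fix $\alpha,\eps>0$, let $q=N^{\alpha+o(1)}$, and take any sequence of shapes. Call $e$ \emph{strong} if $\str(e)\ge1/\alpha+\eps$ and \emph{weak} if $\str(e)\le1/\alpha-\eps$.
\begin{enumerate}[(i)]
\item With high probability every feasible assembly restores all but $o(N)$ of the strong edges.
\item Any procedure that outputs $O(N)$ pairs of sides of the shuffled pieces finds only $o(N)$ weak edges in expectation.
\item Suppose the shapes are hyperfinite: for each $\delta>0$, deleting some $\delta N$ edges leaves components of bounded size. Then for each $\delta>0$ a polynomial time algorithm outputs, with high probability, all but $\delta N$ of the strong edges and only $o(N)$ pairs that are not edges.
\end{enumerate}
\end{theorem}

For example, the threshold is $N^{1/3+o(1)}$ for every planar triangulation of bounded degree (Example~\ref{ex:planar}), and (iii) applies since planar graphs of bounded degree are hyperfinite \cite{LT}. In an inhomogeneous graph, regions become recoverable one after another in order of strength.

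Our second theorem concerns exact recovery and gives the constant. For $U\subset V$, let $\partial U$ be the set of edges with exactly one endpoint in $U$, and let $\fr(U)$ be the number of free sides in $U$.

\begin{definition}
A sequence of connected shapes is \emph{admissible} if the following hold for large $N$.
\begin{enumerate}
\item[(A1)] For each $b$ there is $K$ such that $|\partial U|>b$ whenever $K\le|U|\le N/2$.
\item[(A2)] $|\partial U|+\fr(U)>\Delta$ whenever $2\le|U|\le N/2$.
\item[(A3)] For each $k$ there is $K$ such that any assembly with at most $k$ broken edges agrees with a symmetry outside $K$ vertices.
\item[(A4)] For some fixed $\eta_0>0$ we have $\fr(U)\le|\partial U|+N^{-\eta_0}|U|$ for all $U$. Moreover, for each $b\le\Delta$, at most $N^{b/\Delta-\eta_0}$ connected sets $U$ have $|U|\le N/2$, $\fr(U)>0$ and $|\partial U|=b$.
\end{enumerate}
\end{definition}

The first two conditions exclude small cuts other than those around one vertex, and the third excludes near-symmetries. The last is void for $\Delta$-regular graphs; it is there to allow a boundary.

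\begin{theorem}\label{thm:sharp}
Take an admissible sequence of shapes, fix $\eps>0$, and let $q_c=(|\Gamma|N/\ee)^{2/\Delta}$. If $q\ge(1+\eps)q_c$, then with high probability a random puzzle has unique edge assembly. If $2\le q\le(1-\eps)q_c$, then with high probability it does not.
\end{theorem}

\begin{corollary}\label{cor:examples}
Unique edge assembly has a sharp threshold
\begin{enumerate}[(a)]
\item at $(N/\ee)^{2/\Delta}$ for connected Cayley graphs of degree $\Delta\ge3$ and diameter $o(N)$ that contain no $K_\Delta$, with sides labeled by generators and no rotations;
\item at $n/\ee^{1/d}$ for $[n]^d$ without rotations, for every $d\ge2$, and at $2n/\sqrt\ee$ for $[n]^2$ with rotations.
\end{enumerate}
\end{corollary}

Thus toroidal lattices and Cayley expanders of the same degree have the same threshold, although a small window of a high girth expander is a tree and reveals almost nothing. Part (b) answers the question of \cite{BBN}, and its case $d=2$ gives the two conjectures above.

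The proofs are first moment counts over whole assemblies. The difficulty is that the constraints are dependent: every cycle among them raises the probability of feasibility by a factor $q$. We have two ways of showing that assemblies with many cycles are correspondingly rare. The first combines a packing of forests with H\"older's inequality, and loses a constant factor per piece. The second grows a spanning forest greedily and gains a factor of nearly $N$ from each cycle that the forest uses. It is precise enough to give the constant $\ee$.

Several ingredients are borrowed. The constraint graph is from \cite{BFM}. From \cite{Mar} we take the role of its cycles, the removal of exchanges of identical pieces, and the observation that a second solution may be assumed typical. The lower bound in Theorem~\ref{thm:sharp} is the counting argument of \cite{BBN,Mar}. Counting cuts by means of a tree packing is an idea of Karger \cite{Kar}. For graphs with independent edges, where dependent constraints do not arise, there are parallel results: Zhukovskii \cite{Zhu} found the threshold $(\ee/N)^{2/\Delta}$ for many spanning regular subgraphs, and \cite{MNSSZ,LPRZ} describe the recovery of general planted subgraphs. The proof of Theorem~\ref{thm:all}(ii) uses the planting argument common in that literature.

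Section~\ref{sec:constraint} proves the bound by forests, and Section~\ref{sec:partial} deduces Theorem~\ref{thm:all}(i) and (ii). Section~\ref{sec:unique} reduces Theorem~\ref{thm:sharp} to two propositions, which are proved in Sections~\ref{sec:many} and~\ref{sec:few}. Section~\ref{sec:algo} gives the algorithm and Section~\ref{sec:var} treats jigs that come in complementary pairs. The letter $C$ denotes a constant that may depend on the fixed parameters and may change from line to line. We write $\comp(A)$ for the number of components of $(V,A)$.

\section{The Constraint Graph}\label{sec:constraint}

Let $\phi$ be an assembly and $E'\subset E$. The \emph{constraint graph} has the sides as its vertices, with \emph{old} edges $E$ and \emph{new} edges $\phi(E')$. Its components are paths and alternating cycles. We identify a cycle with the set of $e\in E'$ such that $\phi(e)$ lies on it, and its \emph{length} is the size of this set. The cycles of length one are the intact edges. Put
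\[
\gamma_{E'}(\phi)=|E'|-\#\{\text{cycles}\},\qquad \gamma=\gamma_E .
\]

\begin{lemma}\label{lem:prob}
The probability that $\sigma\circ\phi$ is constant on each edge of $E'$ is $q^{-\gamma_{E'}(\phi)}$. If $k$ edges of $E'$ are broken, then $k/2\le\gamma_{E'}(\phi)\le k$.
\end{lemma}

\begin{proof}
The event says that $\sigma$ is constant on components. There are $\Delta N-|E|-\gamma_{E'}(\phi)$ components, and $q^{\Delta N-|E|}$ puzzles. A cycle of broken edges has length at least two.
\end{proof}

We often use the following consequence of the assumption on $\Gamma$: if $uv$ is intact, the placement at $u$ determines the placement at $v$. The components of the graph of intact edges are called \emph{blocks}. A block is thus placed in at most $|\Gamma|N$ ways.

Let $\cS_U$ be the group of assemblies that fix all sides outside $U$. For a group $H$ of assemblies write $Z(H)=\sum_{\phi\in H}q^{-\gamma(\phi)}$. Let $Z'$ denote the same sum for the shape $(V,E')$.

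\begin{lemma}\label{lem:cs}
\begin{enumerate}[(a)]
\item If $H'\le H$, then $Z(H)\le[H:H']\,Z(H')$.
\item If $\psi$ puts the set of pieces $U'$ on $U$, then $\sum_{\phi\in\psi\cS_U}q^{-\gamma(\phi)}\le(Z(\cS_U)Z(\cS_{U'}))^{1/2}$.
\item $\sum_{\phi\in\cS_V}q^{-\gamma_{E'}(\phi)}\le(q^{|E\setminus E'|}Z(\cS_V)Z'(\cS_V))^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assemblies act unitarily on functions on $[q]^{V\times[\Delta]}$ by $(\phi f)(\sigma)=f(\sigma\circ\phi)$. Let $\one_{E'}$ be the indicator of the colorings that are constant on each edge of $E'$. By Lemma~\ref{lem:prob},
\[
\langle\one_E,\phi\one_{E'}\rangle=q^{\Delta N-|E|-\gamma_{E'}(\phi)} .
\]
The average $\Pi_H$ of the elements of $H$ is the orthogonal projection on the $H$-invariant functions, so $q^{\Delta N-|E|}Z(H)=|H|\,\|\Pi_H\one_E\|^2$. Part (a) follows from $\|\Pi_Hf\|\le\|\Pi_{H'}f\|$. Parts (b) and (c) are the Cauchy--Schwarz inequality for $\langle\Pi_{\cS_U}\psi^{-1}\one_E,\Pi_{\cS_U}\one_E\rangle$ and $\langle\Pi_{\cS_V}\one_E,\Pi_{\cS_V}\one_{E'}\rangle$. In (b) we use $\psi\cS_U\psi^{-1}=\cS_{U'}$.
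\end{proof}

For $\beta>0$ and $U\subset V$ define
\[
f_\beta(U)=\max\big(r-\beta\,|\partial P_1\cup\dots\cup\partial P_r|\big),
\]
where the maximum is over all families of $r\ge0$ disjoint nonempty subsets $P_i$ of $U$.

\begin{proposition}\label{prop:forest}
Let $\beta$ be rational, $t\ge\max(|U|,1)$ and $q\ge t^\beta$. Then $Z(\cS_U)\le C^{|U|}t^{f_\beta(U)}$, where $C$ depends only on $\beta$ and $\Delta$.
\end{proposition}

\begin{proof}
Write $\beta=a/b$, and contract $V\setminus U$ to one vertex if it is nonempty. The matroid union theorem \cite{Sch} says that the largest union of $b$ independent sets in a matroid has size $\min_A(b\,\mathrm{rank}(A)+|A^c|)$. Apply it to the graphic matroid with $a$ copies of every edge. We get forests $T_1,\dots,T_b$, using each edge at most $a$ times, with
\begin{equation}\label{eq:union}
\sum_j(|U|-|T_j|)\le b\,f_\beta(U).
\end{equation}
Root every tree of every forest, at the contracted vertex if it contains it. For each $j$, label each side as the parent end of an edge of $T_j$, the child end of one, or neither. Let $H\le\cS_U$ consist of the assemblies that rotate no piece and preserve all labels. Its index is at most $(|\Gamma|3^{b\Delta})^{|U|}$, so by Lemma~\ref{lem:cs}(a) it is enough to bound $Z(H)$.

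For $\phi\in H$, the new edges $\phi(T_j)$ match the parent ends of $T_j$ to its child ends. This defines a permutation $\rho_j$ of $T_j$ whose cycles correspond to cycles of the constraint graph. Let $\gamma_j$ be $|T_j|$ minus the number of cycles of $\rho_j$. A cycle of length $\ell$ contributes $\ell-1$ to $\gamma$, and it contributes $\ell-1$ to at most $a$ of the $\gamma_j$. Hence $\sum_j\gamma_j\le a\gamma$, and $q^{-\gamma}\le\prod_jt^{-\gamma_j/b}$.

Going down the trees of $T_j$, we can recover $\phi$ from $\rho_j$ and the pieces at the $|U|-|T_j|$ roots that lie in $U$. By the generating function for cycles of permutations,
\[
\sum_{\phi\in H}t^{-\gamma_j}\le t^{|U|-|T_j|}\prod_{0\le i<|T_j|}(1+i/t)\le2^{|U|}t^{|U|-|T_j|}.
\]
H\"older's inequality and \eqref{eq:union} give $Z(H)\le2^{|U|}t^{f_\beta(U)}$.
\end{proof}

\section{Partial Assembly}\label{sec:partial}

For $A\subset E$ let $g_\beta(A)=\comp(A)-\beta|E\setminus A|$, so that $f_\beta(V)=\max_Ag_\beta(A)$. Put
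\[
E_\beta=\{e:\str(e)>1/\beta\},\qquad n_\beta=\comp(E_\beta).
\]
The next lemma is standard (compare \cite{Cun}).

\begin{lemma}\label{lem:strength}
The set $E_\beta$ maximizes $g_\beta$, and its nontrivial components have strength greater than $1/\beta$. For $\beta'<\beta$ and all $A$,
\[
g_\beta(A)\le g_\beta(E_\beta)-(\beta-\beta')|E_{\beta'}\setminus A| .
\]
\end{lemma}

\begin{proof}
Let $B$ be a subgraph of strength greater than $1/\beta$ with $E(B)\not\subset A$, and suppose that it meets $r$ components of $A$. Adding $B$ to $A$ removes $r-1$ components and adds more than $(r-1)/\beta$ edges, so it increases $g_\beta$. Hence every maximizer contains $E_\beta$. In a minimal maximizer, cutting a component along a partition decreases $g_\beta$, so all nontrivial components have strength greater than $1/\beta$. The minimal maximizer is therefore $E_\beta$. Finally, $g_{\beta'}(A\cup E_{\beta'})\ge g_{\beta'}(A)$ by the first step, which is the same as $g_\beta(A\cup E_{\beta'})\ge g_\beta(A)+(\beta-\beta')|E_{\beta'}\setminus A|$.
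\end{proof}

\begin{example}\label{ex:planar}
Suppose $|E|=\rho N-o(N)$ and every subgraph with $v$ vertices has at most $\rho(v-1)$ edges. This holds for $[n]^d$ with $\rho=d$ and for planar triangulations with $\rho=3$. Then $\str(e)\le\rho$ for all $e$. Also $\rho n_\beta-o(N)\le|E\setminus E_\beta|\le n_\beta/\beta$, because $g_\beta(E_\beta)\ge g_\beta(E)>0$. So $|E\setminus E_\beta|=o(N)$ when $\beta>1/\rho$, and the threshold in Theorem~\ref{thm:all} is $N^{1/\rho+o(1)}$.
\end{example}

Let $H_\beta$ be the group of symmetries of the shape $(V,E_\beta)$. For any $K$, all but $N/K$ of its components have at most $K$ vertices, and these fall into boundedly many isomorphism classes. Permuting them within classes, and using $m!\ge N^m\ee^{-N}$, we get
\begin{equation}\label{eq:sym}
|H_\beta|\ge N^{n_\beta-o(N)}.
\end{equation}

\begin{lemma}\label{lem:keep}
Let $q=N^{\alpha+o(1)}$, let $\beta<\alpha$ be rational and let $\delta>0$. With high probability no feasible assembly breaks $\delta N$ or more edges of $E_\beta$.
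\end{lemma}

\begin{proof}
Let $q_0=\lceil N^\beta\rceil$ and $h=|E\setminus E_\beta|$. By Lemma~\ref{lem:strength}, $f_\beta(V)$ equals $n_\beta-\beta h$ for $G$ and $n_\beta$ for $(V,E_\beta)$. Lemma~\ref{lem:cs}(c) and Proposition~\ref{prop:forest}, with $q_0$ colors, give
\[
\sum_\phi q_0^{-\gamma_{E_\beta}(\phi)}\le C^NN^{n_\beta}.
\]
Consider the assemblies that break at least $\delta N$ edges of $E_\beta$ and match the colors along $E_\beta$. By Lemma~\ref{lem:prob}, their expected number is at most $C^NN^{n_\beta}(q_0/q)^{\delta N/2}=N^{n_\beta-\Omega(N)}$. If $\phi$ is one of them, so is every element of $\phi H_\beta$. Now use \eqref{eq:sym} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(i)]
Take rationals $\beta'<\beta<\alpha$ such that $E_{\beta'}$ contains the strong edges. Let $\phi$ be feasible, and let $A\subset E$ be the image of the intact edges of $E_\beta$. Then $\comp(A)\ge n_\beta$, and $|A|\ge|E_\beta|-\delta N$ by Lemma~\ref{lem:keep}. Thus $g_\beta(A)\ge g_\beta(E_\beta)-\beta\delta N$, and Lemma~\ref{lem:strength} gives $|E_{\beta'}\setminus A|\le\beta\delta N/(\beta-\beta')$. Here $\delta$ is arbitrary.
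\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(ii)]
Fix $\delta>0$. By pigeonhole we can choose rationals $\alpha<\beta_1<\beta_2$, from a finite list independent of $N$, such that $|E_{\beta_2}\setminus E_{\beta_1}|\le\delta N$ and $E_{\beta_2}$ contains no weak edge. A solver can merge colors, so we may replace $q$ by a multiple of it of size $N^{(\beta_1+\beta_2)/2+o(1)}$. Let $h=|E\setminus E_{\beta_2}|$.

Among the puzzles of shape $(V,E_{\beta_2})$, those of shape $G$ have density $q^{-h}$. At most a fraction $1/N$ of them lie in $H_{\beta_2}$-orbits in which their density is below $q^{-h}/N$. So by \eqref{eq:sym}, with high probability there are at least $N^{n_{\beta_2}-o(N)}q^{-h}$ feasible assemblies. Now let $q_2=\lceil N^{\beta_2}\rceil$. By Proposition~\ref{prop:forest}, the expected number of feasible assemblies with fewer than $h-\delta N$ broken edges is at most
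\[
(q_2/q)^{h-\delta N}\sum_\phi q_2^{-\gamma(\phi)}\le C^NN^{n_{\beta_2}}q^{-h}(q/q_2)^{\delta N},
\]
which is smaller by a factor $N^{\Omega(N)}$. Hence with high probability a uniformly chosen feasible assembly breaks at least $h-\delta N$ edges. By Lemma~\ref{lem:keep} for $\beta_1$, at most $2\delta N$ of these are in $E_{\beta_2}$. So at most $3\delta N$ weak edges are intact.

Given the shuffled pieces, the true solution is uniform among the feasible ones. For a pair $x$ of sides of the shuffled pieces, let $p(x)$ be the conditional probability that $x$ is a weak edge. Comparing the true solution with an independent uniform one gives $\mathbb E\sum_xp(x)^2\le3\delta N+o(N)$. By Cauchy--Schwarz, a list of $O(N)$ pairs contains $O(\sqrt\delta N)$ weak edges in expectation.
\end{proof}

\section{Unique Assembly}\label{sec:unique}

From here to the end of Section~\ref{sec:few} the shapes are admissible. We need two notions that let us discard unrepresentative assemblies.

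\begin{definition}
Fix $D\ge1$ and $\eta>0$. A cycle of the constraint graph is \emph{scattered} if any two of its edges are at distance more than $D$ in $G$. A vertex is a \emph{twin} if its sides lie on $\Delta$ distinct scattered cycles of length at least two, and some other vertex meets all these cycles. An assembly is \emph{tame} if it has at most $N^{1-\eta}$ twins and at most $N^{1-\eta}$ cycles that are not scattered.

An assembly is \emph{reduced} if there is no vertex $v$ of degree $\Delta$ at which a different placement would make all $\Delta$ edges intact, the placements at the neighbors of $v$ being unchanged.
\end{definition}

\begin{proposition}\label{prop:many}
There are $D$ and $0<\eta<2/\Delta$ such that, if $q\ge(1+\eps)q_c$, then with high probability no tame feasible assembly breaks more than $N^{1-\eta/2}$ edges.
\end{proposition}

\begin{proposition}\label{prop:few}
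For every $\eta>0$, if $q\ge q_c$, then with high probability no reduced feasible assembly breaks between $1$ and $N^{1-\eta}$ edges.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, assuming the propositions]
Put $Q=q^{\Delta/2}$, and call the multiset of pieces, up to rotation, the \emph{deck}.

Let $2\le q\le(1-\eps)q_c$. There are at least $Q^N$ puzzles. By Burnside's lemma there are $T\le Q^2/|\Gamma|+Q$ kinds of pieces. There are at most $|\Gamma|N$ symmetries, so the probability of unique edge assembly is at most
\[
|\Gamma|N\binom{T+N}{N}Q^{-N}\le|\Gamma|N\Big(\frac{\ee Q}{|\Gamma|N}+\frac{\ee}{N}+\frac{\ee}{Q}\Big)^N .
\]
The right side tends to zero if $Q\ge2\ee/\eps$. Otherwise $T$ is bounded and the left side tends to zero.

Let $q\ge(1+\eps)q_c$. Choose $\sigma'$ uniformly among the puzzles with the same deck as $\sigma$. Then $\sigma'$ is itself a uniform puzzle. With high probability a given piece has $\Delta$ distinct colors and no duplicate. In that case no puzzle with this deck is fixed by a nontrivial symmetry, so all orbits of such puzzles under symmetries have equal size. If there is more than one orbit, $\sigma'$ lies outside the orbit of $\sigma$ with probability at least $1/2$. It therefore suffices to show that with high probability $\sigma'$ lies in the orbit of $\sigma$.

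Among the assemblies with $\sigma\circ\phi=\sigma'$, choose $\phi$ with the fewest broken edges. We claim that $\phi$ is reduced. Suppose another placement at $v$ makes all edges at $v$ intact. It shows the same colors as the present one, under which all edges at $v$ are broken. If it uses the same piece, rotate that piece. If it uses the piece now at $v'\ne v$, then all edges at $v'$ are broken too, since the old partners of the sides of that piece all face $v$. Exchange the two pieces, rotating them so as to keep $\sigma'$. In both cases the number of broken edges drops, which proves the claim.

Next, $\phi$ is tame with high probability. The coloring $\sigma'$ is constant on each cycle. A cycle that is not scattered gives two edges of equal color within distance $D$, and $\sigma'$ has $O(N/q)=O(N^{1-2/\Delta})$ such pairs in expectation. A twin $v$ gives another vertex all of whose colors appear at $v$. This vertex is not adjacent to $v$, as the cycles are scattered. The expected number of such pairs is $O(N^2q^{-\Delta})=O(1)$.

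By the two propositions, with high probability $\phi$ breaks no edge, so it is a symmetry.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In both cases (A3) follows from (A1). Indeed, if boundedly many edges are broken, one block contains all but boundedly many vertices. In a Cayley graph a block is placed by a left translation. In a box it is placed by an isometry of $\mathbb Z^d$, and for large $n$ this isometry must preserve the box.

(a) We use three results on connected vertex-transitive graphs of degree $\Delta\ge3$, all stated in \cite{DM}. Every cut has at least $\Delta$ edges (Mader). If a cut with $\Delta$ edges has at least two vertices on each side, the graph contains $K_\Delta$ (Tindell). These give (A2). Finally, suppose the diameter is at least $31(b+1)^2$, and a connected set $U$ with $2b^3+b^2<|U|\le N/2$ has at most $b$ outside neighbors. Then $V$ splits into cyclically ordered classes of size $s$, with edges only between classes at distance at most $t$, where $st\le b/2$ (DeVos and Mohar). This forces diameter $\Omega(N/b)$. A set with $|\partial U|\le b$ has at most $b$ components, so (A1) follows.

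(b) Here $\Delta=2d$. Condition (A1) is the isoperimetric inequality for the box \cite{BL}. The sum $|\partial U|+\fr(U)$ is at least twice the number of axis-parallel lines that meet $U$, which gives (A2). A line not contained in $U$ contributes no more to $\fr(U)$ than to $|\partial U|$, so $\fr(U)\le|\partial U|+2d|U|/n$. A connected set with $|U|\le N/2$ and $b=|\partial U|\le2d$ has bounded size. If it touches $j\ge1$ facets, then $b\ge2d-j$, and there are $O(n^{d-j})=O(N^{b/\Delta-1/(2d)})$ such sets. This gives (A4).
\end{proof}

\section{Many Broken Edges}\label{sec:many}

In this section we prove Proposition~\ref{prop:many}. For $A\subset E$, let $Y(A)$ be the number of sides that are not covered by $A$ and belong to vertices that are not isolated in $(V,A)$. Put
\[
X(A)=N-\tfrac2\Delta|A|-\comp(A),\qquad\kappa=\frac1{\Delta(\Delta+1)}.
\]
A component with $y$ uncovered sides contributes $y/\Delta-1$ to $X(A)$. This is zero for an isolated vertex. By (A2) it is at least $\kappa y$ for any other component with at most $N/2$ vertices. Hence
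\begin{equation}\label{eq:XY}
X(A)\ge\kappa Y(A)-1 .
\end{equation}
Let $\theta=\kappa/8$. By (A1) there is a constant $K_1$ such that, for all $A$,
\begin{equation}\label{eq:large}
\text{at most $1+\theta Y(A)$ components of $(V,A)$ have more than $K_1$ vertices.}
\end{equation}

Fix a tame assembly. Let $F$ be its set of intact edges, and write $X=X(F)$ and $Y=Y(F)$. A cycle is \emph{good} if it is scattered and its length is between $2$ and $N^\eta$. Let $c$ be the number of good cycles.

A \emph{schedule} assigns the good cycles to rounds $1,\dots,R$ so that any two edges in the same round are at distance more than $D$. Let $A^r$ consist of $F$ and the edges in the rounds before $r$. An edge $e$ in round $r$ is \emph{useful} if $e\in\partial B$ for a component $B$ of $(V,A^r)$ with at most $K$ vertices. A cycle is \emph{useful} if it has a useful edge. The constant $K$ is chosen in the next lemma, and we take $D=2K+1$.

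Each good cycle raises the probability of feasibility by $q$, which is about $N^{2/\Delta}$ at the threshold. The next two lemmas show that more than a $2/\Delta$ fraction of the good cycles are useful, up to a boundary term, and that each useful cycle lowers the number of assemblies by nearly a factor $N$.

\begin{lemma}\label{lem:useful}
There are $\zeta>0$ and $K$, not depending on $\eta$, such that every tame assembly has a schedule with $R=\lceil CN^{2\eta}\rceil$ rounds in which the number $s$ of useful cycles satisfies
\[
s\ge\big(\tfrac2\Delta+\zeta\big)c-\tfrac34X-N^{1-\eta}-2 .
\]
\end{lemma}

\begin{proof}
Taking cycles in order of length gives the fraction $2/\Delta$. We gain $\zeta$ by postponing the cycles through a few random vertices.

Give each edge of a good cycle of length $\ell$ the weight $w_e=1/\ell$. For $0<\tau<1/2$, let $A_\tau$ consist of $F$ and the edges of weight greater than $\tau$. Put $a_\tau=|A_\tau\setminus F|$ and $I=\int Y(A_\tau)\,d\tau$, all integrals being over $(0,1/2)$. Note that $\int a_\tau\,d\tau=c$.

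A \emph{candidate} is a vertex $u$ that is not a twin and has all its sides on good cycles. Let $w(u)$ be the least weight at $u$, and let $W$ be the sum of $w(u)$ over candidates. Of the $2a_\tau$ sides covered by $A_\tau\setminus F$, at most $\Delta Y(A_\tau)+Y$ belong to vertices that also have a side not covered by $A_\tau\setminus F$. Integrating over $\tau$,
\begin{equation}\label{eq:W}
W\ge\tfrac2\Delta c-I-Y-N^{1-\eta}.
\end{equation}
Make each candidate $u$ a \emph{test vertex} independently with probability $\rho\,w(u)$, where $\rho$ is a small constant. \emph{Postpone} all cycles through test vertices. A cycle of length $\ell$ meets $2\ell$ vertices, so the expected number of test vertices on it is at most $2\rho$.

In a first phase, schedule the cycles that are not postponed in order of increasing length. In a second phase, schedule the postponed ones. A good cycle comes within distance $D$ of at most $CN^\eta$ others. By greedy coloring, $CN^\eta$ rounds suffice for each length and phase.

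\emph{Second phase.} A test vertex $u$ is still isolated when this phase starts, so the first cycle through $u$ is useful. Given that $u$ is a test vertex, with probability at least $1-2\Delta\rho$ no other test vertex lies on its cycles. So this phase has at least $(1-2\Delta\rho)\rho W$ useful cycles in expectation.

\emph{First phase.} Let $A'_\tau$ be $A_\tau$ without the postponed edges, and let $u_\tau$ be the number of useful edges in $A'_\tau$. The number of useful cycles in this phase is at least the total weight of its useful edges, which is $\int u_\tau\,d\tau$.

Add the edges of $A'_\tau\setminus F$ to $F$ one at a time, in order of rounds. Call a component \emph{heavy} if it has more than $K$ vertices or contains a block with more than $K_1$ vertices. We take $K\ge2K_1$. Edges in one round are far apart, so an edge that merges two components without being useful merges two heavy ones. At the start there are at most $1+\theta Y$ heavy components. When two components that are not heavy merge into a heavy one, the result has more than $K/K_1$ blocks. It then contains at least $K/(2K_1)$ added edges, and these are different for different such events. Therefore
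\begin{equation}\label{eq:u}
u_\tau\ge\comp(F)-\comp(A'_\tau)-1-\theta Y-2K_1a_\tau/K .
\end{equation}
By the definition of $X(\cdot)$ and \eqref{eq:XY},
\begin{equation}\label{eq:drop}
\comp(F)-\comp(A_\tau)\ge\tfrac2\Delta a_\tau-X+\kappa Y(A_\tau)-1 .
\end{equation}
The difference $\comp(A'_\tau)-\comp(A_\tau)$ is at most the number of components $S$ of $A'_\tau$ that are not components of $A_\tau$. We bound its expectation by considering four cases. Below, $C_1$ depends only on $K_1$ and $\Delta$.
\begin{itemize}
\item $S$ is a single test vertex. This contributes at most $\rho W$.
\item $|S|>K_1$. The expectation of $Y(A'_\tau)$ is at most $Y(A_\tau)+4\rho a_\tau$. By \eqref{eq:large} this case contributes at most $1+\theta Y(A_\tau)+4\theta\rho a_\tau$.
\item $|S|\le K_1$ and $S$ has a side not covered by $A_\tau$. That side is counted by $Y(A_\tau)$ and is within distance $K_1$ of a postponed edge. This contributes at most $C_1\rho Y(A_\tau)$.
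\item $|S|\le K_1$, all its sides are covered by $A_\tau$, and it is not a single test vertex. Then all edges of $\partial S$ are postponed. There are at least $\Delta$ of them, and they lie on distinct cycles. Suppose only one test vertex $u$ lies on these cycles. Then they all pass through $u$, so $|\partial S|=\Delta$, and $S$ is a single vertex by (A2). As $u$ is not a twin, $S=\{u\}$, a contradiction. So two test vertices lie on these cycles, which has probability at most $(2\Delta K_1\rho)^2$. There are $O(a_\tau)$ possible sets $S$, so this contributes at most $C_1\rho^2a_\tau$.
\end{itemize}

Choose $\rho\le\kappa/4$ with $C_1\rho\le\kappa/8$, and then $K$ with $2K_1/K\le\rho/(8\Delta)$. Integrate \eqref{eq:u}, \eqref{eq:drop} and the four bounds, and add the second phase. The terms in $W$ total $(\frac12-2\Delta\rho)\rho W\ge\rho W/4$. Using \eqref{eq:W},
\begin{align*}
\mathbb E s\ge{}&\Big(\frac2\Delta+\frac\rho{2\Delta}-4\theta\rho-C_1\rho^2-\frac{2K_1}K\Big)c+\Big(\kappa-\theta-C_1\rho-\frac\rho4\Big)I\\
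&-\frac X2-\Big(\frac\theta2+\frac\rho4\Big)Y-N^{1-\eta}-\frac32 .
\end{align*}
The coefficient of $c$ is at least $2/\Delta+\rho/(8\Delta)$, and that of $I$ is positive. Also $(\theta/2+\rho/4)Y\le\kappa Y/4\le(X+1)/4$. The lemma follows with $\zeta=\rho/(8\Delta)$.
\end{proof}

Let $\Omega_F$ be the set of assemblies in which all edges of $F$ are intact.

\begin{lemma}\label{lem:count}
Fix $F$ and $s\ge1$. At most $|\Omega_F|\,(C R^{\Delta K+2}N/s^2)^s$ assemblies have intact set $F$ and a schedule with $R$ rounds and $s$ useful cycles.
\end{lemma}

\begin{proof}
For each useful cycle record one \emph{mark} $(r,e,B)$, consisting of its round, a useful edge, and the corresponding component. There are at most $(CRN/s)^s$ possible sets of $s$ marks. Those that arise have the following properties.
\begin{itemize}
\item No edge of $F$ lies in $\partial B$.
\item The sets $B$ of one round are disjoint and not adjacent.
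\item If $r'<r$, then the set $B'$ and the edge $e'$ of a mark of round $r'$ are either both inside, or both disjoint from, the set $B$ of a mark of round $r$.
\end{itemize}
Fix such a set of marks. Say that $\phi$ \emph{conforms} to $(r,e,B)$ if $e$ lies on a cycle, and no other edge of that cycle is in $\partial B''$ for a mark $(r'',e'',B'')$ with $r''\ge r$. The assembly that produced the marks conforms to all of them. For $r''>r$ this holds because the cycle is contained in $A^{r''}$. For $r''=r$ it holds because edges in one round are far apart. Let $\Omega_r$ be the set of $\phi\in\Omega_F$ that conform to all marks of rounds at most $r$, so that $\Omega_0=\Omega_F$.

The \emph{type} of a mark consists of its round and the isomorphism class of $B$ with the following data: the numbering of its sides, its internal edges, its edges in $F$, its free sides, the side used by $e$, and the earlier marks inside $B$ with their rounds. At most $\Delta K$ marks lie inside $B$, so there are $T\le CR^{\Delta K+1}$ types. Identify each set $B$ with a fixed representative of its type. Let $H_r$ be the group of assemblies that permute the sets $B$ of round $r$ within types by means of these identifications, and fix everything else. It acts freely on assemblies by $\phi\mapsto\phi g$.

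Call an edge \emph{cut} if it lies in $\partial B$ for a mark of round $r$. Each $g\in H_r$ permutes the edges that are not cut, preserves $F$, and permutes the marks of each earlier round. It also maps the set of sides of cut edges to itself. So $\phi$ and $\phi g$ have the same new edges apart from the images of cut edges. If $\phi\in\Omega_{r-1}$, the cycles of the earlier marks contain no cut edge, and $g^{-1}$ carries them to the corresponding cycles of $\phi g$. These still avoid the required boundaries, since $g$ permutes the earlier marks and each later set contains or avoids each set of round $r$. Thus $\Omega_{r-1}$ is invariant under $H_r$.

We claim that an orbit contains at most one element of $\Omega_r$. Suppose $\phi$ and $\phi g$ both lie in $\Omega_r$, and let $(r,e,B)$ be a mark. Write $e=\{x,y\}$ with $y$ in $B$, so that $g(x)=x$. Start at $\phi(x)$ and follow old and new edges alternately, beginning with an old one, until reaching the image of a side of a cut edge. This walk is the same for $\phi$ and $\phi g$. By conformity it ends at $\phi(y)$, and also at $\phi g(y)$. Hence $g$ fixes every $B$, and so $g$ is the identity.

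It follows that $|\Omega_r|\le|\Omega_{r-1}|/|H_r|$. The product of all the $|H_r|$ is a product of at most $T$ factorials whose arguments sum to $s$. It is therefore at least $s!/T^s\ge(s/(\ee T))^s$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
We will take $\eta\le\eta_0$, so that $\fr(V)\le N^{1-\eta}$. Put $Q=(1+\eps)|\Gamma|N/\ee$, so that $Q\le q^{\Delta/2}$. Suppose $F$ has $m$ blocks that are single vertices and $b$ other blocks, and let $k=|E\setminus F|$. Then
\[
2k+\fr(V)=\Delta m+Y,\qquad X=Y/\Delta-b,\qquad|\Omega_F|\le(|\Gamma|N)^b|\Gamma|^m\,m! .
\]
A tame assembly has $O(N^{1-\eta})$ cycles of length at least two that are not good, so $\gamma\ge k-c-O(N^{1-\eta})$. Since $|\Gamma|^mm!\,Q^{-m}\le\ee N(1+\eps)^{-m}$, we get
\begin{equation}\label{eq:weight}
|\Omega_F|\,q^{-\gamma}\le(1+\eps)^{-m}\,C^{Y+c}\,N^{-X+2c/\Delta+O(N^{1-\eta})}.
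\end{equation}

For all $x\ge0$ we have $(N/x)^x\le N^{\eta x}\exp(N^{1-\eta})$. So the factor multiplying $|\Omega_F|$ in Lemma~\ref{lem:count} is at most $N^{-s+C_2\eta s+O(N^{1-\eta})}$, where $C_2$ depends only on $K$ and $\Delta$. For $s=0$ we use the factor $1$. If $Y>0$, then $F$ is determined by the sides counted in $Y$: start from their vertices and follow all other sides. Hence at most $2\binom{\Delta N}{Y}\le C^YN^{\eta Y+O(N^{1-\eta})}$ sets $F$ have a given value of $Y$.

Combine these bounds with \eqref{eq:weight}, Lemma~\ref{lem:useful}, \eqref{eq:XY} and $s\le c$. The expected number of tame feasible assemblies with given $m,Y,c,s$ is at most
\[
(1+\eps)^{-m}\,N^{-\kappa Y/4-\zeta c+(C_2+2)\eta(Y+c)+O(N^{1-\eta})}.
\]
Fix $\eta<2/\Delta$ so small that $(C_2+2)\eta\le\min(\kappa/8,\zeta)$. If $k>N^{1-\eta/2}$, then $\Delta m+Y>2N^{1-\eta/2}$, and the last display is $\exp(-\Omega(N^{1-\eta/2}))$. There are only polynomially many choices of $m,Y,c,s$.
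\end{proof}

\section{Few Broken Edges}\label{sec:few}

We now prove Proposition~\ref{prop:few}. The plan is to describe an assembly cheaply on a sparse tree, and then to locate the places where it differs from the natural extension of that description.

\begin{lemma}\label{lem:trees}
For each $\delta>0$ there is a family of boundedly many trees in $G$ such that each edge lies in at most a fraction $\delta$ of them, and every vertex is within bounded distance of each of them.
\end{lemma}

\begin{proof}
Let $h=\lceil3/\delta\rceil$, and let $K$ be given by (A1) for $b=h$. Take a maximal set of vertices at pairwise distance more than $2hK$. From each of them start a geodesic with $hK$ vertices, and cut it into $h$ segments with $K$ vertices each.

Fix $i\le h$. Contract each $i$th segment to a \emph{terminal}, and double every edge. All degrees are now even, and by (A1) any cut separating two terminals has at least $2h$ edges. By Lov\'asz's theorem \cite{Lov}, in such a graph the edges at a vertex can be split off in pairs without lowering the edge connectivity between other vertices. Do this at all vertices except the terminals. The result is $2h$-edge-connected, so it has $h$ edge-disjoint spanning trees by the theorem of Tutte and Nash-Williams \cite{Sch}. These give $h$ connected subgraphs of $G$ that contain all the $i$th segments and use every other edge at most twice.

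Over all $i$ we obtain $h^2$ connected subgraphs, and each edge lies in at most $3h$ of them. Every vertex is within distance $3hK$ of each. Take a spanning tree of each subgraph.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Put $\lambda=\max\big(\frac1{\Delta+1},\frac{1-\eta_0}{\Delta}\big)<\frac1\Delta$ and $\delta=\eta(\frac1\Delta-\lambda)/6$. Let $\phi$ be reduced, with $k$ broken edges, where $1\le k\le N^{1-\eta}$.

\emph{Step 1: a base map.} Some tree $T$ from Lemma~\ref{lem:trees} has at most $\delta k$ broken edges. The placements on $T$ are determined by these edges and one placement in each component that they leave. So there are at most $N^{3\delta k+3}$ possibilities for $T$ and the placements on it. For each vertex outside $T$ fix in advance a parent closer to $T$. Define $\phi_0$ to agree with $\phi$ on $T$, and extend it by giving each vertex the placement that makes the edge to its parent intact. If there is no such placement, leave $\phi_0$ undefined there and at all descendants. The map $\phi_0$ need not be injective.

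Let $U$ be the set of vertices where $\phi_0$ is undefined or differs from $\phi$. Each of them is within bounded distance of a broken edge, so $|U|\le Ck$. Call $v$ \emph{suspect} if $\phi_0$ is undefined at $v$ or at a neighbor, or if $\phi_0$ breaks an edge at $v$. A suspect vertex is in $U$, adjacent to $U$, or on an edge broken by $\phi$. So there are at most $Ck$ suspect vertices, and they are determined by $\phi_0$.

\emph{Step 2: counting the sets $U$.} Let $S$ be a component of $U$ with no suspect vertex. Every edge of $\partial S$ is broken by $\phi$, since otherwise $\phi$ and $\phi_0$ would agree at its endpoint in $S$. Hence the numbers $|\partial S|$ for such components sum to at most $k$. As $\phi$ is reduced, $S$ is not a single vertex of degree $\Delta$. So by (A2), either $|\partial S|>\Delta$, or $\fr(S)>0$ and $|\partial S|=b\le\Delta$.

Choose a root in each such $S$. In the first case there are $N$ possible roots, and $N/k\le(N/k)^{\lambda|\partial S|}$. In the second, (A4) leaves at most $N^{\lambda b}$ possible sets $S$, and $N^{\lambda b}/k\le(N/k)^{\lambda b}$. Apply $\binom nu\le\ee^k(n/k)^u$ to each of these $\Delta+1$ classes, and sum over the numbers of components in the classes. The roots can then be chosen in at most $C^k(N/k)^{\lambda k}$ ways. Now explore $U$ from the roots and the suspect vertices, recording for each vertex examined whether it is in $U$. This shows that, given $\phi_0$, there are at most $C^k(N/k)^{\lambda k}$ possibilities for $U$.

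\emph{Step 3: filling in $U$.} Given $\phi_0$ and $U$, the assembly $\phi$ lies in a fixed coset of $\cS_U$. Let $U'$ be any set of size $|U|$, and let $P_1,\dots,P_r\subset U'$ be disjoint and nonempty, with union $P$. By (A2) and (A4),
\[
2\Big|\bigcup_i\partial P_i\Big|=\sum_i|\partial P_i|+|\partial P|\ge\Delta r-\fr(P)+|\partial P|\ge\Delta r-N^{-\eta_0}|U|.
\]
Thus $f_{2/\Delta}(U')\le N^{-\eta_0}|U|$. Take $t=Ck\ge|U|$ and $q_0=\lceil t^{2/\Delta}\rceil\le q$. By Lemma~\ref{lem:cs}(b) and Proposition~\ref{prop:forest}, the sum of $q_0^{-\gamma}$ over the coset is at most $C^k$. Since $\gamma\ge k/2$, the expected number of feasible assemblies in the coset with $k$ broken edges is at most $C^k(q_0/q)^{k/2}\le C^k(k/N)^{k/\Delta}$.

By Steps 2 and 3, the expected number of reduced feasible assemblies with $k$ broken edges and a given $\phi_0$ is at most
\begin{equation}\label{eq:few}
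C^k(k/N)^{(1/\Delta-\lambda)k}\le C^kN^{-6\delta k}.
\end{equation}
Multiplying by $N^{3\delta k+3}$ and summing over $k\ge2/\delta$ gives $o(1)$.

Finally let $k<2/\delta$. By (A3), $\phi$ agrees with a symmetry $\psi$ outside boundedly many vertices. The assembly $\phi\psi^{-1}$ is again reduced and feasible, with $k$ broken edges. Steps 2 and 3 apply to it with $\phi_0$ equal to the identity, and \eqref{eq:few} is $o(1)$.
\end{proof}

\section{Algorithmic Aspects}\label{sec:algo}

It remains to prove Theorem~\ref{thm:all}(iii). The algorithm enumerates windows, as in \cite{BFM}, but with dense subgraphs in place of squares.

Take $\beta'<\beta<\alpha$ such that $E_{\beta'}$ contains the strong edges, and put $\delta'=\delta(\beta-\beta')/(2\beta)$. Let $K$ be such that deleting $\delta'N$ edges leaves components with at most $K$ vertices. A \emph{window} is a connected shape $B$, with at most $K$ vertices and strength greater than $1/\beta$, together with a placement of distinct pieces on its vertices. We require that colors match along every edge of $B$, and that different edges of $B$ have different colors. The algorithm lists all windows, in time $N^{O(K)}$, and outputs every pair of sides that is joined in some window.

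\begin{proof}[Proof of Theorem~\ref{thm:all}(iii)]
Fix $B$ and a proper subset $A$ of its edges. At most $(|\Gamma|N)^{\comp(A)}$ placements have intact set $A$, where components are counted in $B$. In a window the constraint graph has no cycle of length two or more, because the edges have different colors. So each of these placements is a window with probability at most $q^{-|E(B)\setminus A|}$. By Lemma~\ref{lem:strength} applied to $B$, we have $\comp(A)-\beta|E(B)\setminus A|\le1$. The expected number of windows with a broken edge is therefore at most $N^{1-(\alpha-\beta)+o(1)}$. So with high probability only $o(N)$ wrong pairs are output.

Let $E^\circ$ be the set of edges left after the deletion, and let $A$ be the set of edges of strength greater than $1/\beta$ in $(V,E^\circ)$. It maximizes $g_\beta$ among subsets of $E^\circ$, so
\[
g_\beta(A)\ge g_\beta(E_\beta\cap E^\circ)\ge g_\beta(E_\beta)-\beta\delta'N .
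\]
By Lemma~\ref{lem:strength}, $A$ contains all but $\delta N/2$ of the strong edges. Each nontrivial component of $A$, with its original pieces, is a window unless two of its edges have the same color. The expected number of such exceptions is $O(N/q)=o(N)$.
\end{proof}

\section{Variants}\label{sec:var}

In a physical puzzle a tab fits a slot and not another tab. As in \cite{BFM}, this is modeled by an involution $\iota$ of $[q]$, with the rule $\sigma(x)=\iota(\sigma(y))$ for each edge $\{x,y\}$. Both theorems hold in this model. A cycle of the constraint graph has an even number of edges, counting old and new, so Lemma~\ref{lem:prob} is unchanged. The bounds on sums of $q^{-\gamma}$ do not involve $\iota$. Where we compared the colors of different edges, one compares their $\iota$-orbits instead. In the proof of Theorem~\ref{thm:all}(ii), one refines the colors to $[q]\times[m]$, with $\iota$ acting on the first coordinate.

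Theorem~\ref{thm:sharp} gives no efficient algorithm. We also do not know whether Theorem~\ref{thm:all}(iii) extends beyond hyperfinite shapes. On a $\Delta$-regular graph of growing girth, every connected subgraph of bounded size has strength one, so windows need about $N$ colors. For admissible shapes, about $N^{2/\Delta}$ colors already determine the solution. Whether any polynomial time algorithm works between these two values remains open.

\end{document}
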